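\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\norm}[1]{\|#1\|_\infty}

\begin{document}

\title{Horizon-free reinforcement learning\\ with general function approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study episodic reinforcement learning in a time-homogeneous Markov decision process with horizon $H$ and total reward at most one. The learner only knows a Bellman complete class of action-value functions. We prove a regret bound $\tilde O(d^{3/2}\sqrt{K\log N})$ over $K$ episodes, with no polynomial factor in $H$, where $d$ and $N$ are the eluder dimension and the covering number of the class at scale $1/(KH)$. This answers, up to logarithms, a question of Agarwal, Jin and Zhang. For linear models of dimension $p$ it gives $\tilde O(p^2\sqrt K)$ in place of $\tilde O(p^{5.5}\sqrt K)$. We also show that, unlike in the tabular case, a logarithmic dependence on $H$ cannot be avoided. The procedure rests on a data-driven Bernstein inequality, in which each candidate value function is penalized by its own optional variation.
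\end{abstract}

\section{Introduction}

Many decision problems consist of a large number of small steps and pay a bounded total amount: a game lasts for hundreds of moves, but is won only once. Jiang and Agarwal~\cite{JA} asked whether the length of an episode is by itself an obstacle to learning. In applications the state space is also very large, so the question has to be faced together with function approximation.

The problem is the following. A learner plays $K$ episodes of $H$ steps in an unknown Markov decision process (MDP), whose total reward per episode is at most one. In episode $k$ it starts from a state $s^k$ and uses a policy $\pi_k$. Its regret is
\begin{equation}\label{eq:regret}
\Reg_K=\sum_{k=1}^K\big(V^*_H(s^k)-V^{\pi_k}_H(s^k)\big),
\end{equation}
where $V^\pi_H$ is the expected total reward of $\pi$ and $V^*_H$ is the optimal one. A bound on $\Reg_K$ is called \emph{horizon-free} if it depends on $H$ only through logarithms. Throughout, $\tilde O$ hides logarithmic factors, including $\log H$. Such bounds require the dynamics to be the same at every step, since otherwise a factor $\sqrt H$ is necessary~\cite{ZGS}.

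For finitely many states and actions, the question is well understood. Horizon-free bounds were obtained in~\cite{WDYK,ZJD21}, and even the logarithm of $H$ can be removed~\cite{LWY,ZJD22,ZZFD}. Horizon-free bounds are also known when the learner has a low-complexity \emph{model of the transitions}. See~\cite{ZYJD,ZG} for linear mixtures and~\cite{HZWY,WZLS} for general classes of models.

Much less is known in the \emph{model-free} setting, where the learner only has a class $\cF$ of action-value functions, stable under the Bellman operator. Let $d$ be the eluder dimension~\cite{RVR} of $\cF$ and $N$ its covering number. The algorithms of~\cite{ZLKB,JLM} have regret $\tilde O(H\sqrt{dK\log N})$. Agarwal, Jin and Zhang~\cite{AJZ} reduce the leading term to $\sqrt{HdK\log N}$, with a weighted version of $d$, assuming that $\cF$ contains the backups of all bounded functions and of their squares. They ask whether the leading term can be made independent of the horizon when the MDP is time-homogeneous (\cite{AJZ}, end of Section~1.1).

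The closest earlier work is that of Zhang, Lee, Chen and Du~\cite{ZLCD}. They obtain the regret $\tilde O(p^{5.5}\sqrt K+p^{6.5})$ for linear MDPs~\cite{JYWJ} of dimension $p$. Their proof uses the linearity of the transition kernel, in particular to estimate conditional variances. This is not available for a general class, and not even under linear Bellman completeness. We now list what motivates the present work.

\emph{First motivation.} We answer the question of~\cite{AJZ}. Under Bellman completeness alone, we prove the bound $\tilde O(d^{3/2}\sqrt{K\log N})$ for every $K$, with no lower-order term. To our knowledge, this is the first model-free horizon-free bound for general function classes.

\emph{Second motivation.} In the linear case our bound is $\tilde O(p^2\sqrt K)$. This improves on~\cite{ZLCD}, and it holds for all linear Bellman complete MDPs.

\emph{Third motivation.} In view of the tabular results, one may hope to remove the logarithms of $H$ as well. We show that this is impossible: on linear MDPs with two states, every learner has regret at least of order $\min\{K,\,p^2\log(1+H/p^2)\}$. For linear models, a polylogarithmic dependence on the horizon is thus both sufficient and necessary.

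\emph{Fourth motivation.} A horizon-free bound has to exploit small conditional variances, about which Bellman completeness says nothing. We resolve this with an idea that Ga\"iffas and Guilloux~\cite{GG} used to tune the Lasso for counting processes. In Bernstein's inequality, the unobservable predictable variation is replaced by the observable optional variation, and each element of a dictionary receives its own data-driven penalty. Here the penalty is attached to each candidate value function, and no variance is ever estimated.

Section~\ref{sec:model} presents the model and Section~\ref{sec:construction} the procedure. The upper and lower bounds, Theorems~\ref{thm:upper} and~\ref{thm:lower}, are stated in Section~\ref{sec:regret}. Section~\ref{sec:bernstein} gives the Bernstein inequality behind the procedure, and Section~\ref{sec:proofs} contains the proofs.

\section{Time-homogeneous Bellman complete model}
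\label{sec:model}

Let $\cS$ and $\cA$ be the state and action spaces. Playing $z=(s,a)$ produces a reward $R\in[0,1]$ and a next state $s'$. The unknown law of $(R,s')$ depends on $z$, but not on the step or on the past. For a bounded function $f$ on $\cS\times\cA$, put
\[
V_f(s)=\max_{a\in\cA}f(s,a),\qquad (\cT f)(z)=\E\big[R+V_f(s')\mid z\big].
\]
We assume that maxima over $\cA$ are attained by measurable selections, as is the case if $\cA$ is finite, or compact with continuous functions.

Steps are indexed by the number $m$ of steps to go, so an episode runs from $m=H$ down to $m=1$. The optimal values are $Q^*_0=0$, $Q^*_m=\cT Q^*_{m-1}$ and $V^*_m=V_{Q^*_m}$. The initial state $s^k$ may depend arbitrarily on the previous episodes.

\begin{assumption}[Bounded total reward]\label{ass:reward}
$V^*_H(s)\le1$ for every $s\in\cS$.
\end{assumption}

\begin{assumption}[Bellman completeness]\label{ass:complete}
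The learner knows a class $\cF$ of functions $\cS\times\cA\to[0,2]$ such that $\cT f\in\cF$ whenever $f=0$, or $f\in\cF$ takes its values in $[0,1]$.
\end{assumption}

Since $\cT$ is monotone and rewards are nonnegative, we have
\begin{equation}\label{eq:monotone}
0=Q^*_0\le Q^*_1\le\dots\le Q^*_H\le1,\qquad Q^*_1,\dots,Q^*_H\in\cF .
\end{equation}

The size of $\cF$ is measured at the scale $\alpha=1/(KH)$ by two numbers.
\begin{itemize}
\item The \emph{eluder dimension}~\cite{RVR} is the largest $n$ for which there are $\rho\ge\alpha$, points $z_1,\dots,z_n$ and functions $e_1,\dots,e_n\in\cF-\cF$ with
\[
|e_t(z_t)|>\rho\quad\text{and}\quad\sum_{u<t}e_t(z_u)^2\le\rho^2\qquad\text{for all }t\le n .
\]
We let $d\ge1$ be a known upper bound on it.
\item The \emph{covering number} $N$ is the cardinality of a finite set $\cG\subset\cF$ with the following properties. Every $f\in\cF$ is within uniform distance $\alpha$ of $\cG$. Every $[0,1]$-valued $f\in\cF$ is within uniform distance $\alpha$ of the set $\cG_1$ of $[0,1]$-valued elements of $\cG$. If $\cF$ is finite, one can take $\cG=\cF$.
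\end{itemize}

\section{Construction of an optimistic procedure}
\label{sec:construction}

\subsection{A Dantzig-type functional}

Because the MDP is time-homogeneous, a transition observed at one step can be used to test the Bellman equation of another step. As in~\cite{ZLCD}, we share data within dyadic blocks
\[
I_j=\{m\le H:\ 2^j\le m<2^{j+1}\},\qquad 0\le j<J=\lfloor\log_2H\rfloor+1 .
\]
We write $j(m)$ for the index of the block containing $m$. We number the observed transitions $(z_i,R_i,s_i')$ chronologically. Let $D_{k,j}$ be the set of those made in episodes $1,\dots,k-1$ at steps $m\in I_j$.

To test the equation $f=\cT g$, we form the residuals
\[
r_i(f,g)=R_i+V_g(s_i')-f(z_i)
\]
and correlate them with the dictionary
\[
\cB=\{\operatorname{sign}(h-h'):\ h,h'\in\cG\}.
\]
This dictionary has at most $N^2$ elements, and $\cB=-\cB$. The largest correlation is the quantity constrained by the Dantzig selector~\cite{CT}. Dictionaries of signs are classical in density estimation~\cite{DL}, and weighted averages of Bellman residuals are used in~\cite{XJ}.

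\subsection{Penalization by the optional variation}

A small correlation certifies a small Bellman error only if the target $R+V_g(s')$ is not too noisy. The level of this noise depends on $g$ and is unknown. We therefore add the observed quadratic variation as a penalty:
\begin{equation}\label{eq:criterion}
\begin{gathered}
W_{k,j}(f,g)=\max_{b\in\cB}\sum_{i\in D_{k,j}}b(z_i)\,r_i(f,g)+2\lambda\,\hat\vt_{k,j}(f,g),\\
\hat\vt_{k,j}(f,g)=\sum_{i\in D_{k,j}}r_i(f,g)^2 .
\end{gathered}
\end{equation}
Given $\delta\in(0,1)$, we set
\begin{equation}\label{eq:tuning}
L=\log\frac{5HN^3}{\delta},\qquad\lambda=\frac18\sqrt{\frac L{dK}},\qquad\beta=\sqrt{dKL}.
\end{equation}
A \emph{candidate} is a sequence $(f_1,\dots,f_H)$ of elements of $\cG_1$, completed by $f_0=0$. It is \emph{admissible} in episode $k$ if
\begin{equation}\label{eq:admissible}
W_{k,j(m)}(f_m,f_{m-1})\le116\,\beta\qquad\text{for all }m=1,\dots,H .
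\end{equation}
The choice among candidates is optimistic, as in~\cite{ZLKB,JLM}. After seeing $s^k$, the learner picks an admissible candidate $f^k$ that maximizes $V_{f_H}(s^k)$, or any candidate if none is admissible. Its policy $\pi_k$ plays at step $m$ an action that maximizes $f^k_m(s,\cdot)$.

\section{Regret inequalities}
\label{sec:regret}

We first state the upper bound for a general class, then its linear specialization, and finally the lower bound.

\begin{theorem}\label{thm:upper}
Under Assumptions~\ref{ass:reward} and~\ref{ass:complete}, the procedure of Section~\ref{sec:construction} satisfies, with probability at least $1-\delta$,
\[
\Reg_K\le2050\,\log_2(2H)\,\log_2(4KH)\;d^{3/2}\sqrt{K\log\frac{5HN^3}\delta}.
\]
\end{theorem}

The horizon enters only through logarithms, and through the scale at which $d$ and $N$ are measured. For parametric classes such as linear functions, this second dependence is logarithmic too.

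Given features $\phi:\cS\times\cA\to\R^p$, call a function \emph{linear} if it has the form $\theta^\top\phi$. A \emph{linear MDP} is one in which the mean reward and the probability of every set of next states are linear.

\begin{corollary}\label{cor:linear}
Suppose that Assumption~\ref{ass:reward} holds, and that $\cT f$ is linear for every linear $f$ with values in $[0,1]$. This is the case in every linear MDP. Run the procedure with the class of linear functions with values in $[0,2]$. Then, for a numerical constant $C$ and with probability at least $1-\delta$,
\[
\Reg_K\le C\,p^2\sqrt K\,\log^4(2pKH/\delta).
\]
\end{corollary}

In the next result the learner is arbitrary. It may randomize and adapt within episodes, and $V^{\pi_k}_H(s^k)$ denotes the conditional expectation of its total reward in episode~$k$.

\begin{theorem}\label{thm:lower}
There is a numerical constant $c>0$ with the following property. For every $p\ge4$ there are a two-element state space, a compact action space and continuous features in $\R^p$ such that, for all $H\ge2$, $K\ge1$ and every learner,
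\[
\E\,\Reg_K\ge c\,\min\Big\{K,\ p^2\log\Big(1+\frac H{p^2}\Big)\Big\}
\]
on some linear MDP with these features. This MDP has a fixed initial state, known deterministic rewards, and total reward at most one on every trajectory.
\end{theorem}

In particular, for $p=4$ and fixed $K$, the minimax regret is of order $K$ once $H$ is large enough. The bounds of~\cite{LWY,ZJD22,ZZFD}, which do not depend on $H$ at all, therefore have no analogue for linear MDPs.

\begin{remark}
If the initial state is fixed, the uniform mixture of $\pi_1,\dots,\pi_K$ is $\Reg_K/K$-optimal. Theorem~\ref{thm:upper} thus gives an $\epsilon$-optimal policy after $\tilde O(d^3\log N/\epsilon^2)$ episodes. This is a model-free answer to the question of~\cite{JA}.
\end{remark}

\begin{remark}
We do not determine the optimal powers of the dimension or of the logarithms. In the linear case, the lower bound for large $K$ is of order $p\sqrt K$, already for $H=1$~\cite{DHK}, so a factor $p$ remains. As with~\cite{ZLKB,JLM,ZLCD}, our result is statistical. An optimistic candidate is found by a path search in a graph with $H$ layers and at most $N$ vertices per layer, which is not polynomial in $\log N$.
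\end{remark}

\section{An empirical Bernstein inequality for Bellman errors}
\label{sec:bernstein}

The noise attached to a target $g$ is
\[
\eps_i(g)=R_i+V_g(s_i')-(\cT g)(z_i).
\]
By time-homogeneity, this is a martingale difference whatever the step at which transition $i$ was made. A block may contain of order $KH$ transitions, so Hoeffding's inequality would cost a factor $\sqrt H$. Bernstein's inequality involves $\sum_i\E[\eps_i(g)^2\mid z_i]$, which the learner cannot evaluate. We use instead the following known inequality; see~\cite{CMS,FGL}. It is a discrete-time counterpart, with a fixed parameter, of Theorem~3 in~\cite{GG}.

\begin{lemma}\label{lem:bernstein}
Let $(\xi_i)$ be martingale differences, and let $\lambda>0$ satisfy $\lambda|\xi_i|\le1/2$ for all $i$. For any $x>0$, with probability at least $1-e^{-x}$,
\[
\sum_{i\le n}\xi_i\le\lambda\sum_{i\le n}\xi_i^2+\frac x\lambda\qquad\text{for all }n .
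\]
\end{lemma}

It implies that the observable criterion~\eqref{eq:criterion} bounds the total Bellman error of every candidate. By~\eqref{eq:monotone}, we can fix $\tilde Q_m\in\cG_1$ with $\norm{\tilde Q_m-Q^*_m}\le\alpha$ for $1\le m\le H$. We put $\tilde Q_0=0$ and
\[
\vt^*_{k,m}=\sum_{i\in D_{k,j(m)}}\eps_i(Q^*_{m-1})^2 .
\]

\begin{theorem}\label{thm:bernstein}
Let $x>0$, and define $W_{k,j}$ with any $\lambda\in(0,1/8]$. Whatever the actions of the learner, with probability at least $1-3HN^3e^{-x}$ the following hold for all $k\le K$.
\begin{enumerate}
\item[(a)] For all $j<J$, $f\in\cG_1$ and $g\in\cG_1\cup\{0\}$,
\[
\sum_{i\in D_{k,j}}|\cT g-f|(z_i)\le2\Big(W_{k,j}(f,g)+\frac x\lambda+2\Big).
\]
\item[(b)] For all $1\le m\le H$,
\[
W_{k,j(m)}(\tilde Q_m,\tilde Q_{m-1})\le5\lambda\,\vt^*_{k,m}+\frac x\lambda+4 .
\]
\end{enumerate}
\end{theorem}

Part~(a) needs no information on the variance of $g$, because a noisy candidate pays for its noise in the penalty. As a result, a horizon-free bound on the variation is needed only for the optimal values. We show in Lemma~\ref{lem:variation} that $\vt^*_{k,m}$ is of order $dK$, although it may have of order $KH$ terms.

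\section{Proofs}
\label{sec:proofs}

\subsection{Decomposition of the regret}

The first lemma bounds the loss of a greedy policy by a truncated sum of Bellman errors.

\begin{lemma}\label{lem:decomposition}
Let $(f_m)$ be a candidate, $\pi$ its greedy policy and $e_m=\cT f_{m-1}-f_m$. If $z_H,\dots,z_1$ are the state-action pairs visited by $\pi$ from $s$, then
\[
V_{f_H}(s)-V^\pi_H(s)\le2\,\E\min\Big\{1,\sum_{m=1}^H|e_m(z_m)|\Big\}.
\]
\end{lemma}

\begin{proof}
Let $s_m$ be the state at step $m$, and let $u_m=V_{f_m}-V^\pi_m$. Then $u_m\le1$ and $u_0=0$. Since $\pi$ is greedy,
\[
u_m(s_m)\le|e_m(z_m)|+\E[u_{m-1}(s_{m-1})\mid z_m].
\]
Hence $u_m(s_m)+\sum_{l>m}|e_l(z_l)|$ is a submartingale as $m$ decreases from $H$ to $0$. Stop it at the first step $m$ with $\sum_{l\ge m}|e_l(z_l)|>1$, or at $m=0$ if there is none. In the first case its value is at most $2$. In the second it equals $\sum_l|e_l(z_l)|\le1$. The claim follows by optional stopping.
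\end{proof}

\subsection{Proofs of Lemma~\ref{lem:bernstein} and Theorem~\ref{thm:bernstein}}

For $|u|\le1/2$ we have $e^{u-u^2}\le1+u$. Therefore $\exp\sum_{i\le n}(\lambda\xi_i-\lambda^2\xi_i^2)$ is a nonnegative supermartingale, and Ville's maximal inequality gives Lemma~\ref{lem:bernstein}.

We apply it to the martingale differences $b(z_i)\eps_i(g)$, set to zero outside block $j$. They are bounded by $2$ when $g$ is $[0,1]$-valued. We do so for all $b\in\cB$, and for the pairs $(g,j)$ such that either $g\in\cG_1\cup\{0\}$, or $(g,j)=(Q^*_{m-1},j(m))$ for some $m$. There are at most $(N+1)JN^2+HN^2\le3HN^3$ choices. Outside an event of probability $3HN^3e^{-x}$, we get for all of them and all $k$
\begin{equation}\label{eq:noise}
\Big|\sum_{i\in D_{k,j}}b(z_i)\eps_i(g)\Big|\le\lambda\sum_{i\in D_{k,j}}\eps_i(g)^2+\frac x\lambda ,
\end{equation}
where we used $\cB=-\cB$. Below, sums run over $D_{k,j}$, which has at most $1/\alpha$ elements.

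\emph{Proof of (a).} Put $e=\cT g-f$, $r_i=r_i(f,g)$ and $\eps_i=\eps_i(g)$. Then $r_i=\eps_i+e(z_i)$ and $|e|\le2$. By Assumption~\ref{ass:complete}, there is $h\in\cG$ with $\norm{h-\cT g}\le\alpha$. The function $b=\operatorname{sign}(h-f)$ belongs to $\cB$ and satisfies $be\ge|e|-2\alpha$. Using~\eqref{eq:noise} and $\eps_i^2\le2r_i^2+4|e(z_i)|$, we obtain
\begin{align*}
\sum|e(z_i)|&\le2+\sum b(z_i)r_i-\sum b(z_i)\eps_i\\
&\le2+\sum b(z_i)r_i+2\lambda\sum r_i^2+4\lambda\sum|e(z_i)|+\frac x\lambda\\
&\le2+W_{k,j}(f,g)+\frac12\sum|e(z_i)|+\frac x\lambda .
\end{align*}

\emph{Proof of (b).} Put $r_i=r_i(\tilde Q_m,\tilde Q_{m-1})$ and $\eps_i=\eps_i(Q^*_{m-1})$, so that $|r_i-\eps_i|\le2\alpha$. By~\eqref{eq:noise}, every $b\in\cB$ satisfies
\[
\sum b(z_i)r_i\le\lambda\vt^*_{k,m}+\frac x\lambda+2 .
\]
Moreover $r_i^2\le2\eps_i^2+8\alpha^2$, which gives $2\lambda\sum r_i^2\le4\lambda\vt^*_{k,m}+2$. Adding the two bounds proves (b). \hfill$\square$

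\subsection{Preliminary results for the proof of the regret inequality}

The next lemma is the pigeonhole argument of~\cite{RVR}, in the $\ell_1$ form of~\cite{LCSJ}, with an added truncation.

\begin{lemma}\label{lem:count}
Let $\rho\ge\alpha$. Suppose that $e_1,\dots,e_n\in\cF-\cF$ and $z_1,\dots,z_n$ satisfy, for all $t$,
\[
|e_t(z_t)|>\rho\qquad\text{and}\qquad\sum_{u<t}\min\{1,|e_t(z_u)|/\rho\}\le B .
\]
Then $n\le d(B+1)$.
\end{lemma}

\begin{proof}
Start with a sequence of empty buckets. Put each index $t$ in turn into the first bucket whose current elements $u$ satisfy $\sum_ue_t(z_u)^2\le\rho^2$. A bucket that refuses $t$ has $\sum_u|e_t(z_u)|>\rho$, so it contributes at least $1$ to the truncated sum. Hence at most $B+1$ buckets are used. By the definition of the eluder dimension, each holds at most $d$ indices.
\end{proof}

We now show that the optimal values change slowly with the number of steps to go. A bound of this kind was proved for linear MDPs in~\cite{ZLCD}. The eluder dimension turns out to be enough.

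\begin{lemma}\label{lem:slow}
For $1\le m\le H$, we have $\norm{Q^*_m-Q^*_{m-1}}\le12d/m$.
\end{lemma}

\begin{proof}
Put $\Delta_l=Q^*_l-Q^*_{l-1}$. By~\eqref{eq:monotone}, these functions are nonnegative and their sum is at most $1$. As $\cT$ is nonexpansive for the uniform norm, $\norm{\Delta_l}$ is nonincreasing in $l$. The claim is clear if $m=1$ or $\norm{\Delta_m}\le\alpha$.

Otherwise, take $\rho$ with $\alpha\le\rho<\norm{\Delta_m}\le1$. For $2\le l\le m$ we have $\Delta_l\in\cF-\cF$, and we can choose $z_l$ with $\Delta_l(z_l)>\rho$. Now
\[
\sum_{l=2}^m\sum_{u=2}^m\Delta_l(z_u)\le m-1,
\]
so at least $(m-1)/2$ indices $l$ satisfy $\sum_u\Delta_l(z_u)\le2$. Lemma~\ref{lem:count}, applied to these indices, gives
\[
\frac{m-1}2\le d\Big(\frac2\rho+1\Big)\le\frac{3d}\rho .
\]
Thus $\rho\le12d/m$, and we let $\rho$ increase to $\norm{\Delta_m}$.
\end{proof}

By Lemma~\ref{lem:slow}, the fixed function $V^*_{m-1}$ is a bounded supermartingale along any trajectory, up to a drift of order $d/m$ per step. Its block has at most $m$ steps. This limits its quadratic variation, as follows.

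\begin{lemma}\label{lem:variation}
Let $x>0$. Whatever the actions of the learner, with probability at least $1-He^{-x}$,
\[
\vt^*_{k,m}\le102\,dK+64x\qquad\text{for all }k\le K\text{ and }1\le m\le H .
\]
\end{lemma}

\begin{proof}
Fix $m$, and write $V=V^*_{m-1}$, $\eps_i=\eps_i(Q^*_{m-1})$, $z_i=(s_i,a_i)$ and $q_i=Q^*_m(z_i)$. The function $\Psi(u)=4u-u^2$ is increasing and $4$-Lipschitz on $[0,2]$, and it maps $[0,1]$ onto $[0,3]$. Since $R_i+V(s_i')=q_i+\eps_i$ lies in $[0,2]$ and $R_i\ge0$,
\[
\Psi(V(s_i'))\le\Psi(q_i+\eps_i)=\Psi(q_i)+\Psi'(q_i)\eps_i-\eps_i^2 .
\]
Whatever the action $a_i$, Lemma~\ref{lem:slow} gives $q_i\le V^*_m(s_i)\le V(s_i)+12d/m$. Therefore
\[
\eps_i^2\le\Psi(V(s_i))-\Psi(V(s_i'))+\frac{48d}m+\Psi'(q_i)\eps_i .
\]
In each episode, block $j(m)$ consists of at most $2^{j(m)}\le m$ consecutive transitions. Over these transitions the terms in $\Psi$ telescope, and the first three terms sum to at most $3+48d\le51d$. Hence
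\[
\vt^*_{k,m}\le51\,dK+\sum_{i\in D_{k,j(m)}}\Psi'(q_i)\eps_i .
\]
The last sum is a martingale, with $|\Psi'(q_i)|\le4$ and $|\eps_i|\le2$. By Lemma~\ref{lem:bernstein} with parameter $1/32$, it is at most $\vt^*_{k,m}/2+32x$ for all $k$, except with probability $e^{-x}$. We rearrange and take a union bound over $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

If $K<L$, then $\Reg_K\le K\le\sqrt{KL}$ and there is nothing to prove. So let $K\ge L$. Then $\lambda\le1/8$ and $1\le L\le\beta\le dK$. Note also that $\lambda dK=\beta/8$ and $L/\lambda=8\beta$.

Let $z^k_m$ be the pair visited at step $m$ of episode $k$, and put
\[
e^k_m=\cT f^k_{m-1}-f^k_m,\qquad X_k=\min\Big\{1,\sum_{m=1}^H|e^k_m(z^k_m)|\Big\}.
\]
We have $e^k_m\in\cF-\cF$ and $|e^k_m|\le2$. Let $\bar X_k$ be the conditional expectation of $X_k$ given $s^k$ and the previous episodes. Since $e^{-u}\le1-u/2$ on $[0,1]$, the process $\exp\sum_k(\bar X_k/2-X_k)$ is a supermartingale. So, except with probability $e^{-L}$,
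\begin{equation}\label{eq:compare}
\sum_{k=1}^K\bar X_k\le2\sum_{k=1}^KX_k+2L .
\end{equation}
We work on the event where~\eqref{eq:compare}, Theorem~\ref{thm:bernstein} and Lemma~\ref{lem:variation} all hold with $x=L$. Its probability is at least $1-5HN^3e^{-L}=1-\delta$.

\emph{Optimism.} We have $\vt^*_{k,m}\le166\,dK$, so Theorem~\ref{thm:bernstein}(b) gives
\[
W_{k,j(m)}(\tilde Q_m,\tilde Q_{m-1})\le\Big(\frac{5\cdot166}8+8+4\Big)\beta\le116\,\beta .
\]
The candidate $(\tilde Q_m)$ is thus always admissible. Hence $f^k$ is admissible and $V_{f^k_H}(s^k)\ge V^*_H(s^k)-\alpha$. By Lemma~\ref{lem:decomposition} and~\eqref{eq:compare},
\begin{equation}\label{eq:reduction}
\Reg_K\le1+4L+4\sum_{k=1}^KX_k .
\end{equation}

\emph{Errors on past episodes.} By~\eqref{eq:admissible} and Theorem~\ref{thm:bernstein}(a),
\begin{equation}\label{eq:past}
\sum_{i\in D_{k,j(m)}}|e^k_m(z_i)|\le2(116+8+2)\beta=252\,\beta\qquad\text{for all }k\text{ and }m .
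\end{equation}

\emph{Counting.} Consider the levels $\rho=2^l\alpha$, for $0\le l<J'=\lceil\log_2(2KH)\rceil$. They satisfy $\rho<2$, and the intervals $(\rho,2\rho]$ cover $(\alpha,2]$. Let $n_k(j,\rho)$ be the number of steps $m\in I_j$ with $|e^k_m(z^k_m)|\in(\rho,2\rho]$. Then
\begin{equation}\label{eq:levels}
X_k\le H\alpha+\sum_{j,\rho}\min\{1,2\rho\,n_k(j,\rho)\}\le\frac1K+\sum_{j,\rho}2\rho\min\{n_k(j,\rho),\lceil1/\rho\rceil\}.
\end{equation}
Fix $j$ and $\rho$. In each episode $k$, select $\min\{n_k(j,\rho),\lceil1/\rho\rceil\}$ of the steps counted by $n_k(j,\rho)$. List the corresponding pairs $(e^k_m,z^k_m)$ chronologically.

We bound the truncated sum of Lemma~\ref{lem:count} for a selected pair. Selected points from earlier episodes belong to $D_{k,j}$, so they contribute at most $252\beta/\rho$ by~\eqref{eq:past}. Earlier selected points of the same episode number at most $\lceil1/\rho\rceil-1\le1/\rho$, and each contributes at most $1$. Lemma~\ref{lem:count} therefore gives
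\[
\sum_{k=1}^K2\rho\min\{n_k(j,\rho),\lceil1/\rho\rceil\}\le2d\,(252\beta+1+\rho)\le510\,d\beta .
\]
With~\eqref{eq:levels}, we get $\sum_kX_k\le1+510\,JJ'd\beta$. Then~\eqref{eq:reduction} yields
\[
\Reg_K\le5+4L+2040\,JJ'd\beta\le2050\,JJ'd\beta .
\]
It remains to note that $J\le\log_2(2H)$ and $J'\le\log_2(4KH)$. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor:linear}}

The class $\cF$ of linear functions with values in $[0,2]$ satisfies Assumption~\ref{ass:complete}. It lies in the ball of radius $2$ of the space of bounded linear functions, equipped with the uniform norm. This space has dimension at most $p$. Let $\cG$ be the union of a maximal $\alpha$-separated subset of $\cF$ and of one of its $[0,1]$-valued part. Comparing volumes gives $N\le2(1+4/\alpha)^p$.

In an Auerbach basis of this space, the elements of $\cF$ take the form $\theta^\top\psi$ with $|\theta|_2\le2\sqrt p$ and $|\psi|_2\le\sqrt p$. By~\cite{RVR}, a linear class in dimension $p$ with $|\theta|_2\le c_1$ and $|\psi|_2\le c_2$ has eluder dimension $O(p\log(2+c_1c_2/\alpha))$. We can thus take $d=O(p\log(2pKH))$, while $L=O(p\log(2KH/\delta))$. Theorem~\ref{thm:upper} gives the result. \hfill$\square$

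\subsection{Proof of Theorem~\ref{thm:lower}}

\emph{The instances.} Let $r=p-3$, $\cS=\{0,1\}$ and $\cA=[-1,1]^r$. The unknown parameter is $w\in[-1,1]^r$. Episodes start in state $1$. There, action $a$ earns $1/H$ and leads to state $0$ with probability
\[
q(a,w)=\frac{|a-w|_2^2}{8r}\le\frac12 .
\]
We call this event a \emph{failure}. State $0$ is absorbing and earns nothing. The rewards and transition probabilities are linear in the features
\[
\phi(1,a)=\Big(1,\frac a{\sqrt r},\frac{|a|_2^2}r,0\Big),\qquad\phi(0,a)=(0,0,0,1).
\]
The features and the coefficient vectors have Euclidean norms bounded by a numerical constant. The total reward is at most $1$, and the action $w$ achieves $V^*_H(1)=1$.

We draw the coordinates of $w$ independently with density $\cos^2(\pi u/2)$ on $[-1,1]$. This density has Fisher information $\pi^2$. It suffices to bound the regret averaged over $w$. By conditioning on its internal randomness, we may assume that the learner is deterministic.

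Steps in state $0$ carry no information. Number the steps spent in state $1$ by $t=1,2,\dots$, across episodes. Let $a_t$ be the action, $q_t=q(a_t,w)$, and let $B_t$ be the indicator of a failure. Then $a_t$ is a function of $B_1,\dots,B_{t-1}$. After the $K$-th episode, continue the sequence with a fixed action. Put
\[
n=\lfloor H/2\rfloor,\qquad F_t=\sum_{u\le t}B_u,\qquad\Gamma_t=\sum_{u\le t}q_u .
\]
Each of the first $\min\{F_n,K\}$ episodes ends by a failure within $n$ steps, and so earns at most $1/2$. Consequently,
\begin{equation}\label{eq:failures}
\E\,\Reg_K\ge\tfrac12\,\E\min\{F_n,K\}.
\end{equation}

\emph{The parameter is located slowly.} We use the integration by parts behind the van Trees inequality~\cite{GL}, which serves a similar purpose in dynamic pricing~\cite{KZ}. Fix $t$. The joint density of $w$ and $(B_1,\dots,B_{t-1})$ is smooth in $w$ and vanishes on the boundary of the cube. Its logarithmic derivative in $w_l$ is
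\[
S_l=-\pi\tan\frac{\pi w_l}2+\sum_{u<t}\frac{\partial q_u}{\partial w_l}\,\frac{B_u-q_u}{q_u(1-q_u)} ,
\]
which is well defined because $q_u>0$ almost surely. Given $w$, the terms of the sum are martingale differences. Since $|\nabla_wq|_2^2=q/(2r)$ and $q\le1/2$,
\[
\frac1r\sum_{l=1}^r\E S_l^2=\pi^2+\frac1r\sum_{u<t}\E\frac{|\nabla_wq_u|_2^2}{q_u(1-q_u)}\le10+\frac t{r^2}.
\]
Let $\eta_t=\frac14(10+t/r^2)^{-1/2}$, and let $\chi$ be the projection of $\R$ onto $[-\eta_t,\eta_t]$. For each fixed history, integrate by parts in $w_l$. This gives
\[
\P(|w_l-a_{t,l}|\le\eta_t)=\E\chi'(w_l-a_{t,l})=-\E\big[\chi(w_l-a_{t,l})S_l\big]\le\eta_t(\E S_l^2)^{1/2}.
\]
By Jensen's inequality, the average of these probabilities over $l$ is at most $1/4$.

\emph{The number of failures.} Define
\[
G=\sum_{t\le n}\frac{\eta_t^2}8,\qquad Y=\sum_{t\le n}\frac{\eta_t^2}{8r}\sum_{l=1}^r\mathbf 1\{|w_l-a_{t,l}|>\eta_t\}.
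\]
Then $Y\le\min\{\Gamma_n,G\}$ and $\E Y\ge3G/4$. Markov's inequality, applied to $G-Y$, shows that $\P(\Gamma_n\ge G/2)\ge1/2$.

Let $\tau$ be the first time $t$ with $F_t=K$, or $\tau=n$ if there is none up to time $n$. As $F_t-\Gamma_t$ is a martingale,
\[
\E\min\{F_n,K\}=\E F_\tau=\E\Gamma_\tau .
\]
If $\P(F_n\ge K)\ge1/4$, the left-hand side is at least $K/4$. Otherwise, with probability at least $1/4$ we have both $\tau=n$ and $\Gamma_n\ge G/2$, and the right-hand side is at least $G/8$. By~\eqref{eq:failures},
\[
\E\,\Reg_K\ge\min\{K/8,\,G/16\}.
\]
Finally, since $n\ge H/3$ and $p/4\le r\le p$,
\begin{align*}
G=\frac{r^2}{128}\sum_{t\le n}\frac1{10r^2+t}&\ge\frac{r^2}{128}\log\Big(1+\frac n{11r^2}\Big)\\
&\ge\frac{p^2}{2048}\log\Big(1+\frac H{33p^2}\Big)\ge\frac{p^2}{33\cdot2048}\log\Big(1+\frac H{p^2}\Big).
\end{align*}
This proves the theorem. \hfill$\square$

\end{document}
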